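\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newcommand\Cc{\mathcal C}
\newcommand\CxC{\mathcal C^2_\pm}
\newcommand\Dc{\mathcal D}
\newcommand\WSh{\mathcal{WS}h}
\newcommand\Vect{\mathcal Vect}
\newcommand\Bl{B\ell}
\newcommand\Cor{\mathit{Cor}}
\newcommand\One{\mathit{One}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\id{\mathrm{id}}
\newcommand\eps{\varepsilon}
\newcommand\op{\mathrm{op}}
\newcommand\cl{\mathrm{cl}}

\title{Cardy algebras and sewing constraints: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
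Kong, Li and Runkel proved that solutions to the sewing constraints of
open-closed rational conformal field theory correspond one-to-one to Cardy
algebras. We give a short proof of their theorem in its full generality. A
calculation with Frobenius algebras shows that any two decompositions of a
world sheet give the same correlator up to the action of a homeomorphism. It
then suffices to find one decomposition whose correlator is invariant. Neither
Morse theory nor a theorem on moves between pants decompositions is needed.
\end{abstract}

\tableofcontents

\section{Introduction and Summary}

A Cardy algebra \cite{Ko,KR} in a modular tensor category $\Cc$ consists of two
Frobenius algebras, describing the open and the closed states of a rational
conformal field theory, and a homomorphism between them. Its axioms come from
world sheets of genus zero and one. A solution to the sewing constraints
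\cite{FFRS} is a choice of correlators on all world sheets which is compatible
with all sewings and homeomorphisms. The main theorem of \cite{KLR}, restated as
Theorem~\ref{thm:main} below, says that these notions are equivalent. The
difficult point is that a correlator built from a Cardy algebra does not depend
on how the world sheet is cut into pieces.

We describe how this point has been handled before, and what is done here.
\begin{itemize}
\item \cite{KLR}: Making precise the arguments of Sonoda \cite{So} and Lewellen
\cite{Le}, the sewing constraints are reduced to 32 relations. Two
decompositions are connected by a path of functions on the world sheet, and each
way in which a function on this path can fail to be a generic Morse function is
examined. The relations are then translated into $\Cc$.

\item Related work: The string-net proof of Traube \cite{Tr} replaces the
translation, but takes the reduction to 32 relations from \cite{KLR}. Fuchs and
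Schweigert \cite{FS} treat the closed sector, without semisimplicity, by means
of the Lego-Teichm\"uller game \cite{BK}. Moves which connect any two
open-closed pants decompositions are given in \cite{KP}. Woike \cite{Wo}
constructs open-closed correlators by operadic methods, again without
semisimplicity, but from Frobenius algebras which are special.

\item This paper: We do not connect decompositions by moves. Instead we observe
that world sheets carrying a vector, \emph{taken up to homeomorphism}, are the
morphisms of a symmetric monoidal category. In this category the basic
correlators obey the axioms of an ordinary open-closed topological field theory.
A short normal form calculation then shows that the correlators of any two
decompositions lie in one orbit of the mapping class group
(Proposition~\ref{prop:orbit}). To see that the orbit is a point, we may use
whichever decomposition is convenient. Cutting off collars disposes of the open
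sector, and an induction on the genus disposes of the closed one
(Proposition~\ref{prop:consistent}).
\end{itemize}

The contribution of this paper is the division of the problem into these two
steps. The tools used in each step are known. The normal form is that of Lauda
and Pfeiffer \cite{LP}, see also \cite{DM}. Trading a boundary for a closed
insertion is the familiar use of boundary states, as in \cite{Le}.
Lemma~\ref{lem:chain} on curves goes back to Lickorish \cite{Li}. Our auxiliary
category resembles the decorated cospans of \cite{Fo}. The translation into
$\Cc$ in Section~\ref{sec:proof} is a condensed form of the computations in
\cite[Sect.\,4]{FFRS} and \cite[Sect.\,4]{KLR}.

All of these steps are proved below, and only definitions are taken from
\cite{KLR}. We quote basic properties of the Reshetikhin--Turaev theory, listed
in Section~\ref{sec:Bl}, and textbook facts about surfaces, listed in
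Section~\ref{sec:inv}.

\section{World sheets and natural transformations}

\subsection{World sheets and their decompositions}

A \emph{world sheet} is a compact oriented surface $X$ whose boundary contains
finitely many disjoint parametrised intervals and circles. These are the
\emph{open} and \emph{closed state boundaries}, and each is either in-coming or
out-going. The rest of $\partial X$ is the \emph{physical boundary}.
Homeomorphisms and isotopies preserve this structure.\footnote{In
\cite{FFRS,KLR} the same data are recorded on the double of $X$. The numbering
of state boundaries in \cite{KLR} serves to order tensor factors. Homeomorphisms
may permute state boundaries of the same kind, as the symmetry of $\WSh$ and
relation R20 of \cite{KLR} require.}
A morphism $\varpi:X\to Y$ in the category $\WSh$ sews some out-going state
boundaries of $X$ to in-coming ones of the same type, and identifies the result
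with $Y$ by a homeomorphism. Disjoint union makes $\WSh$ symmetric monoidal.

Let $F:\WSh\to\Vect$ be a symmetric monoidal functor to finite-dimensional
complex vector spaces which takes equal values on isotopic morphisms. Let $\One$
be the constant functor with value $\mathbb C$. A monoidal natural
transformation $\One\to F$ is a family of vectors $\Cor(X)\in F(X)$ which is
multiplicative under disjoint union and satisfies $F(\varpi)\Cor(X)=\Cor(Y)$ for
all $\varpi:X\to Y$.

We use eleven \emph{generators} $X_\alpha$. For $s\in\{o,c\}$, the labels
\[
\alpha=p_s,\ m_s,\ \eta_s,\ \Delta_s,\ \eps_s
\]
denote world sheets with $(1,1)$, $(2,1)$, $(0,1)$, $(1,2)$, $(1,0)$ in-coming
and out-going state boundaries, respectively. They are discs with open state
boundaries if $s=o$, and spheres with closed state boundaries if $s=c$. We draw
inputs at the bottom and outputs at the top, both numbered from left to right.
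The last generator $X_\iota$ is an annulus. One of its circles is a closed
input, and the other carries one open output.

Fix a vector $v_\alpha\in F(X_\alpha)$ for each generator. A
\emph{decomposition} of $X$ is a morphism
$\varpi:X_{\alpha_1}\sqcup\dots\sqcup X_{\alpha_n}\to X$. Its \emph{value} is
$F(\varpi)(v_{\alpha_1}\otimes\dots\otimes v_{\alpha_n})\in F(X)$.

\subsection{The category of decorated world sheets}

A \emph{decorated world sheet} is a pair $(X,v)$ with $v\in F(X)$, together with
numberings of the inputs and of the outputs of $X$. Two such pairs are
\emph{equivalent} if a homeomorphism which respects the numberings carries one
vector to the other. Disjoint union, renumbering and sewing are defined on
decorated world sheets by applying $F$. Since $F$ is a symmetric monoidal
functor, these operations pass to equivalence classes, and the result of several
of them does not depend on the order in which they are performed.

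We write $\alpha$ for $(X_\alpha,v_\alpha)$ and for its class. A class is
\emph{reduced} if it does not change when $p_o$ or $p_c$ is sewn to any one of
its state boundaries. The three operations preserve this property.

Suppose that the eleven classes $\alpha$ are reduced. Then the reduced classes
are the morphisms of a strict symmetric monoidal category $\Dc$. Its objects are
the words in the letters $o,c$. Composition is sewing, and the tensor product is
disjoint union. The identities are the unions of copies of $p_o$ and $p_c$, and
the symmetry $\tau$ is an identity with its outputs renumbered.

In a formula such as $m_c\circ(m_c\otimes1)$, the symbol $1$ marks a place where
nothing is sewn on. The formula thus describes an actual decorated world sheet
as well as a morphism of $\Dc$. We set
\begin{equation}\label{eq:adjoint}
\kappa_s=\eps_s\circ m_s,\qquad \omega_s=\Delta_s\circ\eta_s,\qquad
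\iota^*=(\kappa_o\otimes1)\circ(1\otimes\iota\otimes1)\circ(1\otimes\omega_c).
\end{equation}

\subsection{A criterion for natural transformations}

A homeomorphism of $X$ is \emph{pure} if it maps each state boundary to itself.
A vector in $F(X)$ is \emph{invariant} if it is fixed by all pure
homeomorphisms.

\begin{thm}\label{thm:criterion}
There is a monoidal natural transformation $\Cor:\One\to F$ with
$\Cor(X_\alpha)=v_\alpha$ for all $\alpha$ if and only if the following
conditions hold. It is then unique.
\begin{itemize}
\item[\rm(N1)] The eleven classes $\alpha$ are reduced.
\item[\rm(N2)] In $\Dc$, $(o,m_o,\eta_o,\Delta_o,\eps_o)$ is a Frobenius algebra
with $\kappa_o\circ\tau=\kappa_o$, $(c,m_c,\eta_c,\Delta_c,\eps_c)$ is a
commutative Frobenius algebra, and $\iota$ is a unital algebra homomorphism with
$m_o\circ(\iota\otimes1)=m_o\circ(1\otimes\iota)\circ\tau$.
\item[\rm(N3)] In $\Dc$ one has $\iota\circ\iota^*=m_o\circ\tau\circ\Delta_o$.
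\item[\rm(N4)] The vector $m_c\circ(m_c\otimes1)$ on the four-holed sphere is
invariant.
\item[\rm(N5)] The vector on the one-holed torus which is obtained by sewing the
output of $m_c$ to its second input is invariant.
\end{itemize}
\end{thm}

The proof is given in Appendix~\ref{app}, which can be read at this point.

\section{Cardy algebras and the sewing constraints}

\subsection{The functor $\Bl$}\label{sec:Bl}

Let $\Cc$ be a modular tensor category with braiding $c$ and twist $\theta$, so
that $\theta_{U\otimes V}=c_{V,U}\circ c_{U,V}\circ(\theta_U\otimes\theta_V)$.
Sums over simple objects run over isomorphism classes. Let $D$ be the square
root of $\sum_{U\,\mathrm{simple}}(\dim U)^2$ which enters the
Reshetikhin--Turaev theory of $\Cc$. Write $\CxC=\Cc\boxtimes\Cc_-$, where
$\Cc_-$ has the inverse braiding and twist. Fix objects $B_\op,B_l,B_r$ of
$\Cc$, and put $B_\cl=B_l\times B_r\in\CxC$.

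For a world sheet $X$, glue $X$ to its mirror image along the physical boundary,
and fill each remaining hole with a marked disc. This gives a closed surface
$\widehat X$ with an orientation-reversing involution $j$. An open state
boundary gives one disc, labelled $B_\op$. A closed one gives a disc labelled
$B_l$ on the side of $X$ and a disc labelled $B_r$ on the mirror side. We equip
$\widehat X$ with the Lagrangian subspace
\[
\lambda_X=\ker\big(H_1(\widehat X;\mathbb R)\to H_1(M_X;\mathbb R)\big),\qquad
M_X=\widehat X\times[-1,1]\,/\,(x,t)\sim(jx,-t).
\]
It is preserved by $j$, because $j$ extends to $M_X$.

Let $\Bl(X)$ be the Reshetikhin--Turaev state space of $\widehat X$. For
$\varpi:X\to Y$, take $\widehat X\times[0,1]$ with vertical ribbons, and on
$\widehat X\times\{1\}$ identify in pairs the discs of the sewn state
boundaries. This cobordism, with weight zero, defines $\Bl(\varpi)$. One obtains
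a symmetric monoidal functor $\Bl:\WSh\to\Vect$ \cite[Prop.\,3.8]{FFRS}, which
takes equal values on isotopic morphisms.

\begin{defn}[\cite{FFRS,KLR}]
A \emph{solution to the sewing constraints} is a monoidal natural transformation
$\Cor:\One\to\Bl$.
\end{defn}

Write $[M]$ for the vector defined by a three-manifold $M$ of weight zero which
contains a ribbon graph. We need the following facts from \cite[Ch.\,IV]{Tu}.
\begin{itemize}
\item[(T1)] The vector $[M]$ is multilinear in the coupons, and the graphical
calculus of $\Cc$ may be used in any ball in $M$.
\item[(T2)] Let $V$ and $V'$ be the tensor products of the in-coming and of the
out-going labels. A ball with one coupon identifies the state space of a sphere
with $\Hom(V,V')$. A solid torus with one coupon, whose $U$-ribbon is closed up
along the framed core, identifies the state space of a torus with
$\bigoplus_{U\,\mathrm{simple}}\Hom(V\otimes U,V'\otimes U)$. We call the
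components of a vector its \emph{coordinates}. For an unmarked torus, the solid
tori with labelled cores thus form a basis. Their orientation reversals form the
dual basis.
\item[(T3)] The invariant of $S^3$ with a zero-framed unknot labelled $U$ is
$\dim U/D$.
\item[(T4)] Gluing along a surface corresponds to composition, up to a power of
a fixed constant. The exponent is the Maslov index of three Lagrangian
subspaces: that of the surface, and those induced from its two sides. A
handlebody induces the span of its meridians, and a cylinder induces the
subspace at its other end. The index vanishes if two of the subspaces agree, and
it changes sign with the intersection form.
\end{itemize}

For each generator we realise $\widehat X_\alpha$ as the boundary of a box which
is symmetric under reflection in the plane of the page. For the closed
generators we use two boxes which are mirror images. The reflection is $j$, the
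half $X_\alpha$ is in front, and inputs and outputs are on the bottom and top
faces. So $B_l$ lies in front of the page, $B_\op$ in it, and $B_r$ behind it.
Ribbons have the blackboard framing, and $B_l$ is drawn to the left of its
partner $B_r$. By (T2), placing one coupon in each box gives an isomorphism
$\Psi_\alpha$ onto $\Bl(X_\alpha)$ from
\[
\Hom_\Cc(B_\op^{\otimes k},B_\op^{\otimes k'}),\qquad
\Hom_{\CxC}(B_\cl^{\otimes k},B_\cl^{\otimes k'})\qquad\text{or}\qquad
\Hom_\Cc(B_l\otimes B_r,B_\op),
\]
according as $\alpha$ is open, closed or $\iota$. Here $k$ and $k'$ count inputs
and outputs.

\subsection{Cardy algebras and the main theorem}

A Frobenius algebra $A$ in a ribbon category is \emph{symmetric} if the coupon
$\kappa=\eps\circ m$ is unchanged by a half-turn in the plane, that is, if
$\kappa\circ c_{A,A}\circ(\theta_A\otimes\id)=\kappa$. Since $\kappa$ is
non-degenerate, a commutative Frobenius algebra is symmetric exactly when
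$\theta_A=\id$.

The functor $T:\CxC\to\Cc$, $L\times R\mapsto L\otimes R$, is monoidal with
structure morphism
\begin{equation}\label{eq:phi2}
\id\otimes c_{L',R}^{-1}\otimes\id:\
L\otimes R\otimes L'\otimes R'\longrightarrow L\otimes L'\otimes R\otimes R'.
\end{equation}
It therefore preserves Frobenius algebras. For a simple object $U$ and an object
$V$, we write $q_a:U\to V$ and $q^a:V\to U$ for bases with
$q^a\circ q_b=\delta_{ab}\,\id_U$. The duality morphisms we need are
$\mathrm{coev}_U:\mathbf 1\to U\otimes U^\vee$ and
$\mathrm{ev}_U:U\otimes U^\vee\to\mathbf 1$. The next definition is that of
\cite{Ko,KLR}, with formulas in place of diagrams.

\begin{defn}
A \emph{Cardy algebra} $(A_\op|A_\cl,\iota)$ consists of a symmetric Frobenius
algebra $A_\op$ in $\Cc$, a commutative symmetric Frobenius algebra
$A_\cl=\bigoplus_nL_n\times R_n$ in $\CxC$, and an algebra homomorphism
$\iota:T(A_\cl)\to A_\op$, subject to three conditions. To state them, define
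$\iota^*:A_\op\to T(A_\cl)$ by formula \eqref{eq:adjoint}, and let $\iota_n$ and
$\iota^*_n$ be the components belonging to $L_n\otimes R_n$.

\smallskip\noindent
(i) \emph{Centre condition.} For all $n$,
\begin{equation}\label{eq:centre}
m_\op\circ(\iota_n\otimes\id)=m_\op\circ(\id\otimes\iota_n)\circ
(c_{L_n,A_\op}\otimes\id)\circ(\id\otimes c^{-1}_{A_\op,R_n}).
\end{equation}
(ii) \emph{Modular invariance.} For all simple $W\in\CxC$, with
$q_a:W\to A_\cl$,
\begin{equation}\label{eq:modular}
\sum_aq^a\circ m_\cl\circ(\id\otimes q_a)=\frac{\dim W}{D^2}\,
\mathrm{tr}\big[c_{A_\cl,W}\circ(m_\cl\otimes\id_W)\circ
(\id\otimes c_{W,A_\cl})\big].
\end{equation}
Here $\mathrm{tr}$ is the partial trace over the rightmost factor $A_\cl$. So on
the right the output of $m_\cl$ runs once around $W$ and returns to the second
input.

\smallskip\noindent
(iii) \emph{Cardy condition.} For all simple $U\in\Cc$, with $q_a:U\to R_n$,
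\begin{multline}\label{eq:cardy}
\sum_{n,a}\big[(\iota_n\circ(\id\otimes q_a))\otimes\id_{U^\vee}\big]\circ
\big[\id_{L_n}\otimes(\mathrm{coev}_U\circ\mathrm{ev}_U)\big]\\
\circ\big[((\id\otimes q^a)\circ\iota_n^*)\otimes\id_{U^\vee}\big]
=\frac{\dim U}{D}\,P(U^\vee).
\end{multline}
Here $P(V)$ is the endomorphism of $A\otimes V$, with $A=A_\op$, in which a loop
attached to the $A$-ribbon runs around $V$:
\begin{equation}\label{eq:P}
P(V)=\big[(m_\op\circ c_{A,A})\otimes\id_V\big]\circ
\big[\id_A\otimes(c_{V,A}\circ c_{A,V}\circ(\theta_A\otimes\id_V))\big]
\circ\big[\Delta_\op\otimes\id_V\big].
\end{equation}
\end{defn}

A \emph{retract} of $B$ is a triple $(A,e,r)$ with $e:A\to B$, $r:B\to A$ and
$r\circ e=\id_A$.

\begin{thm}[Kong--Li--Runkel]\label{thm:main}
For any modular tensor category $\Cc$ and objects $B_\op,B_l,B_r$, there is a
canonical bijection between the following two kinds of data:
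\begin{enumerate}
\item a Cardy algebra $(A_\op|A_\cl,\iota)$, with retracts
$(A_\op,e_\op,r_\op)$ of $B_\op$ and $(A_\cl,e_\cl,r_\cl)$ of $B_\cl$;
\item a solution $\Cor$ to the sewing constraints, with retracts
$(A_\op,e_\op,r_\op)$ of $B_\op$ and $(A_\cl,e_\cl,r_\cl)$ of $B_\cl$ such that
\begin{equation}\label{eq:prop}
\Cor(X_{p_o})=\Psi_{p_o}(e_\op\circ r_\op),\qquad
\Cor(X_{p_c})=\Psi_{p_c}(e_\cl\circ r_\cl).
\end{equation}
\end{enumerate}
Every solution admits such retracts, and determines its Cardy algebra up to
isomorphism.
\end{thm}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix the two retracts. Let $g_\alpha$ be morphisms with the sources and targets
of the structure morphisms of a Cardy algebra on $A_\op,A_\cl$, and let
$g_{p_o},g_{p_c}$ be the identities. No axioms are assumed yet. Put
\begin{equation}\label{eq:v}
v_\alpha=\Psi_\alpha(e\circ g_\alpha\circ r),
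\end{equation}
where $e$ and $r$ stand for the appropriate tensor products of the retract
morphisms, and $r=T(r_\cl)$ if $\alpha=\iota$. We will show that the $v_\alpha$
extend to a solution exactly when the $g_\alpha$ form a Cardy algebra.

The doubles of the generators are unions of spheres, so no Maslov index arises
when they are sewn. The value of a decomposition is therefore $[M]$, where $M$
is obtained by gluing the boxes along their marked discs. On each internal
ribbon we meet $r\circ e=\id$. Hence we may label the ribbons by $A_\op$ and
$A_\cl$, and the coupons by the $g_\alpha$. Here a mirror pair of ribbons
labelled $A_\cl$ means the sum over $n$ of the pairs labelled $L_n,R_n$. The
morphisms $e$ and $r$ at the free ends are split, so they cancel from every
equation, and we omit them.

\subsection{Spheres and discs}\label{sec:zero}

In (N1), (N2), (N4) and \eqref{eq:adjoint} the boxes glue to balls. By (T2),
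vectors are then compared by reading their graphs as morphisms. There are two
rules.

\smallskip\noindent
(a) \emph{Sewing stacks boxes, and so composes morphisms.} When closed boxes are
attached to a box $\iota$, all left ribbons pass in front of all right ribbons.
The closed part is therefore read through the functor $T$ with the monoidal
structure \eqref{eq:phi2}.

\smallskip\noindent
(b) \emph{A homeomorphism drags the ends of the ribbons, and acts behind the
page as the mirror image of its action in front.} So a Dehn twist along a closed
state boundary or a sewing circle inserts the twist $\theta_{A_\cl}^{\pm1}$ of
$\CxC$. A half twist of two adjacent closed inputs inserts the braiding
$c_{A_\cl,A_\cl}^{\pm1}$ of $\CxC$. The half-turn of a disc with two open inputs
turns its coupon. Moving a closed input past an open one takes $L_n$ in front of
$A_\op$ and $R_n$ behind it, which is the braid in \eqref{eq:centre}.

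\smallskip
By the \emph{genus-zero axioms} we mean all axioms of a Cardy algebra other than
\eqref{eq:modular} and \eqref{eq:cardy}.

\begin{lemma}\label{lem:zero}
If the $v_\alpha$ extend to a solution, then the genus-zero axioms hold. The
genus-zero axioms imply {\rm(N1)}, {\rm(N2)} and {\rm(N4)}.
\end{lemma}

\begin{proof}
By (a), each Frobenius algebra axiom and each of the two homomorphism axioms
says that two decompositions of one world sheet have the same value. By (b), so
do the symmetry of $A_\op$, the commutativity and trivial twist of $A_\cl$, and
\eqref{eq:centre}. For a solution, every decomposition of $X$ has the value
$\Cor(X)$. This proves the first claim.

Conversely, these equalities of values give (N2) on passing to equivalence
classes, and (N1) holds by \eqref{eq:v}. The mapping class group of the
four-holed sphere in (N4) is generated by the twists and half twists of its
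three inputs. By (b) these fix $m_\cl\circ(m_\cl\otimes\id)$, because $m_\cl$ is
associative and commutative and $\theta_{A_\cl}=\id$.
\end{proof}

\subsection{Changing the solid torus}

The two remaining conditions both come from the following surgery formula.

\begin{lemma}\label{lem:surgery}
Let $\widehat X$ consist of $k$ tori. Let $H$ and $H'$ be unions of solid tori
bounded by $\widehat X$, whose meridians meet once on each torus. Suppose that
$j$ preserves the span of the meridians of $H$ and the span of those of $H'$.
Then, for any ribbon graph $\Gamma$ in a collar of $\widehat X$,
\[
[H',\Gamma]=\sum_{U_1,\dots,U_k\ \mathrm{simple}}
\frac{\dim U_1\cdots\dim U_k}{D^k}\ [H,\Gamma\cup U_1\cup\dots\cup U_k].
\]
The $U_i$ label the cores of $H$, framed by the meridians of $H'$.
\end{lemma}

\begin{proof}
Gluing on the collar involves no Maslov index, so we may assume that $\Gamma$ is
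empty and that the tori are unmarked. By (T2), the coefficients are found by
gluing $H'$ to the orientation reversal of $(H,U_1,\dots,U_k)$. This gives $k$
three-spheres with zero-framed unknots, and (T3) applies. The Maslov index of
this gluing equals its own negative, since $j$ preserves the three Lagrangian
subspaces and reverses the intersection form. (This last argument is from
\cite{FFFS}.)
\end{proof}

\subsection{The annulus}

Let $X$ be the annulus with an open input on one circle and an open output on
the other.

\begin{lemma}\label{lem:annulus}
There are decompositions of $X$ of the forms $\iota\circ\iota^*$ and
$m_o\circ\tau\circ\Delta_o$ whose values agree if and only if \eqref{eq:cardy}
holds for all $U$.
\end{lemma}

\begin{proof}
Stack the box $\iota$ on the box $\iota^*$, gluing along the two marked discs.
The result is a solid torus $H$. It has a front tube, which contains $L_n$ and
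whose wall is the cylinder $X$, and a back tube, which contains $R_n$. We use
coordinates for $H$ with the blackboard framing and with the coupon in the front
tube. Insert $\id_{R_n}=\sum_{U,a}q_a\circ q^a$ and slide all coupons into the
front tube, so that only $U$ runs through the back tube. This shows that the
$U^\vee$-coordinate of $\iota\circ\iota^*$ is the left-hand side of
\eqref{eq:cardy}.

Now draw a graph on the cylinder $X$, with $\Delta_\op$ at the lower front and
$m_\op$ at the upper front. The left output of $\Delta_\op$ runs straight up to
the right input of $m_\op$. The right output goes to the right, around the back
of the cylinder, and into the left input. Cutting $X$ across these two edges
gives a decomposition $m_o\circ\tau\circ\Delta_o$. Its value is a solid torus
$H'$, the thickening of $X$, containing this graph just below the wall $X$. The
meridian of $H'$ is the double of a vertical line in $X$, which is the
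blackboard longitude of $H$. The meridian of $H$ is a horizontal circle in $X$.

Lemma~\ref{lem:surgery} applies. It inserts a ribbon $U^\vee$ along the axis of
the cylinder, with coefficient $\dim U/D$. Draw this ribbon to the right of the
straight edge. The winding edge then passes in front of $U^\vee$, behind
$U^\vee$, and behind the straight edge. As it lies flat on the cylinder, its one
turn also contributes a twist $\theta_{A_\op}$. This is the morphism
$P(U^\vee)$ of \eqref{eq:P}. So the $U^\vee$-coordinate of the second value is
the right-hand side of \eqref{eq:cardy}.
\end{proof}

\subsection{The one-holed torus}

\begin{lemma}\label{lem:torus}
Assume the genus-zero axioms. Then {\rm(N5)} holds if and only if
\eqref{eq:modular} holds for all $W$.
\end{lemma}

\begin{proof}
The vector $v$ in (N5) is given by a mirror pair $H$ of solid tori, which
contains an $A_\cl$-loop along the core through the coupon $m_\cl$. The meridian
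is the sewing circle $\gamma$. Let $\delta$ be the blackboard longitude.
Inserting $\id_{A_\cl}=\sum_{W,a}q_a\circ q^a$ in the loop shows that the
$W$-coordinate of $v$ is the left-hand side of \eqref{eq:modular}.

Push the loop into the collar, parallel to $\delta$, with the coupon just below
the marked disc. View the torus as a square centred at its hole, with sides
parallel to $\gamma$ and $\delta$. Let $S$ be a quarter-turn, corrected near the
hole so as to fix the boundary. Then $\Bl(S)v$ is given by solid tori $H'$ with
meridian $\delta$, containing the same graph with the loop now parallel to
$\gamma$. By Lemma~\ref{lem:surgery} with $k=2$, its $W$-coordinate is
$\dim W/D^2$ times the morphism in which this loop runs around $W$.

The framings of the $A_\cl$-ribbons do not matter, as $\theta_{A_\cl}=\id$.
Neither does the side from which the in-coming ribbon joins the loop, as $m_\cl$
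is commutative. The two quarter-turns give the two directions of the loop, and
we choose the one occurring in \eqref{eq:modular}. Then \eqref{eq:modular} says
that $\Bl(S)v=v$.

This equation is a special case of (N5). Conversely, $v$ is fixed by the Dehn
twist along $\gamma$, by rule (b). If it is fixed by $S$, it is also fixed by
the conjugate twist along $\delta$. These two twists generate the mapping class
group.
\end{proof}

\subsection{The correspondence}

Suppose that the $g_\alpha$ form a Cardy algebra. By Lemmas~\ref{lem:zero},
\ref{lem:annulus} and~\ref{lem:torus}, the vectors \eqref{eq:v} satisfy
(N1)--(N5). By Theorem~\ref{thm:criterion} they extend to a unique solution, and
this solution satisfies \eqref{eq:prop}.

Conversely, let $\Cor$ be a solution, and put
$f_\alpha=\Psi_\alpha^{-1}(\Cor(X_\alpha))$. Sewing a strip or a cylinder to a
generator reproduces that generator. By rule (a), $f_{p_o}$ and $f_{p_c}$ are
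therefore idempotents, and every $f_\alpha$ absorbs them at each input and
output. Idempotents split in $\Cc$ and $\CxC$, so retracts satisfying
\eqref{eq:prop} exist. For any such retracts, there is a unique $g_\alpha$ with
$f_\alpha=e\circ g_\alpha\circ r$, namely $g_\alpha=r\circ f_\alpha\circ e$. By
the same three lemmas, the $g_\alpha$ form a Cardy algebra.

The two constructions are mutually inverse, since a solution is determined by
its values on the generators. Finally, if $(A',e',r')$ is a second retract for
the same idempotent, then $r'\circ e:A\to A'$ is an isomorphism. These
isomorphisms intertwine the morphisms $g_\alpha$. \qed

\appendix
\section{Proof of Theorem \ref{thm:criterion}}\label{app}

If $\Cor$ exists, then every decomposition of $X$ has the value $\Cor(X)$, which
is invariant. The two sides of each equation in (N1)--(N3) are decompositions of
homeomorphic numbered world sheets. So all five conditions are necessary.

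From now on assume (N1)--(N5). Call $X$ \emph{consistent} if it has a
decomposition and all its decompositions have the same value. We will show that
every connected world sheet is consistent.

\subsection{All values lie in one orbit}

\begin{prop}\label{prop:orbit}
The values of any two decompositions of $X$ are related by a pure homeomorphism.
\end{prop}

\begin{proof}
Number the state boundaries of $X$. We have to show that all decompositions
define the same morphism in $\Dc$.

We use element notation in the symmetric monoidal category $\Dc$. A formula in
which every variable occurs once denotes a morphism. The letters $a,b$ are open
variables, and $x,y$ are closed ones. The copairings $\omega_o$ and $\omega_c$
are written $\sum e_i\otimes e^i$ and $\sum f_i\otimes f^i$. The Frobenius
axioms give
\begin{equation}\label{eq:snake}
\textstyle\sum\eps_o(ae_i)\,e^i=a=\sum e_i\,\eps_o(e^ia),\qquad
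\Delta_o(a)=\sum ae_i\otimes e^i,
\end{equation}
and likewise in the closed case. So the pairings $\kappa_s$ are non-degenerate.
They are symmetric, and hence so are the copairings.

By \eqref{eq:adjoint}, $\iota^*$ is characterised by
$\eps_c(\iota^*(a)x)=\eps_o(a\,\iota(x))$. Since $\iota$ is a central unital
homomorphism and $\kappa_o$ is symmetric, it follows that
\begin{equation}\label{eq:basic}
\iota^*(ab)=\iota^*(ba),\qquad \iota^*(\iota(x)a)=x\,\iota^*(a),\qquad
\eps_c(\iota^*(a))=\eps_o(a).
\end{equation}
We also have
\begin{align}
\textstyle\sum\iota^*(e_i\,a\,e^i\,b)&=\iota^*(a)\,\iota^*(b),
\label{eq:split}\\
\textstyle\sum\iota^*(ae_i)\otimes\iota^*(e^ib)
&=\textstyle\sum\iota^*(ab)f_i\otimes f^i.\label{eq:merge}
\end{align}
Indeed, (N3) reads $\sum e_iae^i=\iota(\iota^*(a))$, so \eqref{eq:split} follows
from \eqref{eq:basic}. Both sides of \eqref{eq:merge} give
$\eps_o(ab\,\iota(xy))$ when paired with $x\otimes y$.

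The \emph{form} of a morphism in $\Dc$ is obtained by sewing a pairing
$\kappa_s$ to each of its outputs. It has one variable for each state boundary.
By \eqref{eq:snake}, a morphism is determined by its form, and sewing two state
boundaries amounts to substituting a copairing for their two variables. This
includes the case of two state boundaries of the same component.

Let $X$ be connected of genus $g$, with closed variables $x_1,\dots,x_k$ and
with $l$ further boundary circles. Let $w_t$ be the product of the open
variables on the $t$-th of these circles in their cyclic order, or the unit if
there are none. We claim that every decomposition of $X$ has the form
\begin{equation}\label{eq:normal}
\eps_c\big(h^g\,x_1\cdots x_k\ \iota^*(w_1)\cdots\iota^*(w_l)\big),\qquad
h=\textstyle\sum f_if^i.
\end{equation}
For disconnected $X$, take the product over the components. This expression
depends only on $X$, by commutativity and \eqref{eq:basic}.

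The generators have the forms $\eps_o(w_1)$, $\eps_c(x_1\cdots x_k)$ and
$\eps_o(\iota(x_1)w_1)$. These agree with \eqref{eq:normal}, by
\eqref{eq:basic}. It remains to see that one sewing takes \eqref{eq:normal} to
the corresponding expression for the sewn world sheet.
\begin{enumerate}
\item Sew two closed state boundaries. If they lie on one component, the genus
grows by one and a factor $h$ appears. Otherwise two components are joined, and
$\sum\eps_c(xf_i)\,\eps_c(f^iy)=\eps_c(xy)$.
\item Sew two open state boundaries on the same circle. Let $a$ and $b$ be the
words between them. The circle splits into two circles with the words $a$ and
$b$, and the genus is unchanged. This is \eqref{eq:split}.
\item Sew two open state boundaries on different circles, with remaining words
$a$ and $b$. The circles merge into one with the word $ab$, while genus and
components change as in case~1. This is \eqref{eq:merge}, followed by case~1.
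\qedhere
\end{enumerate}
\end{proof}

\begin{cor}\label{cor:one}
A world sheet is consistent as soon as one of its decompositions has an
invariant value. That value is then fixed by all homeomorphisms, pure or not.
\end{cor}

\begin{proof}
The first statement follows from Proposition~\ref{prop:orbit}. The second holds
because homeomorphisms take decompositions to decompositions.
\end{proof}

\subsection{One value is invariant}\label{sec:inv}

We use the classification of surfaces, general position for curves, and the
uniqueness of discs and boundary collars up to isotopy. We also use two facts
about mapping class groups, which have already appeared in
Section~\ref{sec:proof}; see \cite[Sect.\,3.6 and Ch.\,9]{FM}. Let $P_n$ be the
disc with $n$ in-coming holes in a row and an out-going outer circle. Its
mapping class group is generated by the half twists of adjacent holes and the
Dehn twists around the holes. The mapping class group of the one-holed torus is
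generated by the Dehn twists along two curves which cross once.

\begin{lemma}\label{lem:attach}
Let $X_0$ be connected and consistent, without physical boundary. Form $X$ by
sewing discs to some of its state boundaries, and annuli, each along one circle,
to some of its in-coming state boundaries. Then $X$ is consistent.
\end{lemma}

\begin{proof}
Each attached piece has a decomposition. A disc is $\eta_c$ or $\eps_c$. An
annulus whose free circle is a closed state boundary is $p_c$ or $\omega_c$. Any
other annulus is $\iota^*$ composed with an iterated product $m_o$, with
$\omega_o$ sewn on wherever an output is needed. Call an annulus a \emph{window}
if its free circle is entirely physical. Identify all windows with one copy of
$\iota^*\circ\eta_o$.

By the uniqueness of discs and collars, a pure homeomorphism of $X$ is isotopic
to one which permutes the windows through these identifications and is the
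identity on the other attached pieces. It is then induced by a homeomorphism of
$X_0$ and a permutation of identical decorated pieces. Both fix the vector to
which the sewing is applied. So Corollary~\ref{cor:one} applies.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $\gamma$ and $\delta$ be non-separating simple closed curves in a compact
connected oriented surface $X$. Up to isotopy, they are joined by a sequence of
such curves in which consecutive curves cross exactly once.
\end{lemma}

\begin{proof}
Put the curves in general position, and use induction on $n=|\gamma\cap\delta|$.
The case $n=1$ is clear. If $n=0$, cut along both curves. The result is either
connected, or has two components, each bordering one side of $\gamma$ and one
side of $\delta$. In both cases two disjoint arcs close up to a curve which
crosses $\gamma$ and $\delta$ once each. Such a curve is non-separating.

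Let $n\ge2$, and take an arc $\beta\subset\delta$ between consecutive
intersection points. Its ends divide $\gamma$ into two arcs, and adding $\beta$
to each gives simple closed curves $\gamma_1,\gamma_2$. In
$H_1(X,\partial X;\mathbb Z/2)$ we have $[\gamma_1]+[\gamma_2]=[\gamma]\ne0$. So
one of them, say $\gamma_1$, is non-separating. A small isotopy replaces an arc
shared by two curves by at most one crossing. Hence $\gamma_1$ can be made to
meet $\gamma$ at most once, and it can be made to meet $\delta$ at most
$(n-2)+1$ times. Apply the induction hypothesis to both pairs.
\end{proof}

\begin{prop}\label{prop:consistent}
Every connected world sheet $X$ is consistent.
\end{prop}

\begin{proof}
\emph{Genus zero, no physical boundary.} By (N4) and Corollary~\ref{cor:one},
$P_3$ is consistent. For $n>3$, cut $P_n$ into copies of $X_{m_c}$ along nested
circles around the first $2,3,\dots,n-1$ holes. Each generator of the mapping
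class group is supported in the union of two adjacent pieces. This union is a
copy of $P_3$, whose value is fixed by all homeomorphisms. So the value on $P_n$
is invariant, and $P_n$ is consistent. Every $X$ of the present type is obtained
from some $P_n$ with $n\ge3$ as in Lemma~\ref{lem:attach}.

\emph{Genus $g\ge1$, no physical boundary.} We use induction on $g$. Let
$\gamma$ be a parametrised non-separating curve. Cutting along it gives a
connected world sheet of genus $g-1$, which is consistent. Hence $X$ has
decompositions with $\gamma$ among their cuts, and these all have the same value
$v_\gamma$. A homeomorphism $\varphi$ of $X$ takes $v_\gamma$ to
$v_{\varphi(\gamma)}$. In particular, $v_\gamma$ depends only on the isotopy
class of $\gamma$.

Suppose that $\gamma$ and $\delta$ cross once. A regular neighbourhood $Y$ of
$\gamma\cup\delta$ is a one-holed torus, and we cut it out so that its boundary
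is in-coming. It is consistent by (N5) and Corollary~\ref{cor:one}. The rest of
$X$ has genus $g-1$, and we fix a decomposition of it. Decomposing $Y$ once
along $\gamma$ and once along $\delta$ now gives $v_\gamma=v_\delta$, whatever
the parametrisations. By Lemma~\ref{lem:chain}, $v_\gamma$ is independent of
$\gamma$. It is therefore invariant, and $X$ is consistent.

\emph{The general case.} Cut off a collar of each boundary circle which is not a
closed state boundary, making the new boundaries of the remaining surface
in-coming. That surface has no physical boundary, and Lemma~\ref{lem:attach}
applies.
\end{proof}

\subsection{The natural transformation}

Up to the order of its factors, a decomposition of a world sheet is a disjoint
union of decompositions of its components. So every world sheet $X$ is
consistent. We define $\Cor(X)$ to be the common value of its decompositions,
which is the only possible choice. Then $\Cor(X_\alpha)=v_\alpha$. The composite
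of a decomposition with a morphism is a decomposition, so $\Cor$ is natural. A
disjoint union of decompositions is a decomposition, so $\Cor$ is monoidal. This
proves Theorem~\ref{thm:criterion}. \qed

\begin{rema}
Theorem~\ref{thm:criterion} also yields the presentation of monoidal natural
transformations $U\to F$ by the relations R1--R32 in \cite[Sect.\,2.4]{KLR},
where all maps $U(\varpi)$ are assumed invertible. Passing to the functor
$X\mapsto\Hom(U(X),F(X))$ reduces this to $U=\One$. The relations are clearly
necessary, so we need only derive (N1)--(N5) from them.

Relation R26 identifies the twelfth generator of \cite{KLR} with $\iota^*$. Read
up to equivalence, R1--R31 contain (N1)--(N3), except for the closed left unit
and counit laws and some cases of (N1). The left unit law follows from
commutativity. Relations R10--R13 and R21--R24 say that $p$ is absorbed at the
outputs of $m,\eta$ and at the inputs of $\Delta,\eps$. The other cases of (N1)
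follow from
\[
p=m\circ(\eta\otimes1),\qquad
m\circ(p\otimes1)=p\circ m=m\circ(1\otimes p),
\]
\[
\Delta=(m\otimes1)\circ(1\otimes\omega)=(1\otimes m)\circ(\omega\otimes1),
\]
which are consequences of the unit, associativity and Frobenius relations, and
for $\iota$ from R27. The copairing $\omega_c$ is inverse to the symmetric
pairing $\kappa_c$. So $\Delta_c$ is cocommutative, which gives the left counit
law.

Finally, R25 and (N1) show that the Dehn twists along the boundaries of
$X_{m_c}$ fix $v_{m_c}$. Together with R16 and R20 this gives (N4). Together
with R32 it shows that the vector in (N5) is fixed by the twists along two
curves which cross once, and this gives (N5).
\end{rema}

\end{document}
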